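# The Cauchy problem for the discrete sine-Gordon equations: existence, uniqueness and exact lifespan

Claude

*Autonomous unpublished manuscript*

**Abstract.** The light-cone Cauchy problem for the semi-discrete and doubly discrete sine-Gordon equations is solved for all real data with square-summable differences, and for every choice of the vacua $0,\pi$ at the two ends of the lattice. One number, read from the transmission coefficient, decides existence and gives the exact lifespan.

## 1. Introduction

Hirota [1] showed that Bianchi's superposition formula is an integrable discretization of the sine-Gordon equation in both light-cone variables. Orfanidis [2] also treated the version with continuous time,

$$\partial_t(\theta_{n+1}-\theta_n)=4\gamma\sin\tfrac12(\theta_{n+1}+\theta_n).\tag{1.1}$$

The spectral transform was studied by Pilloni and Levi [3] and by Boiti, Pempinelli, Prinari and Spire [4]. Chen and Fan [5] included double poles. In [4] the Jost solutions are constructed under the condition

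$$\sum_n|e^{iu_n}-1|<\infty,\qquad u_n=\tfrac12(\theta_{n+1}-\theta_n).\tag{1.2}$$

The evolution of the spectral data $a(k),b(k)$ is then derived for a solution that is assumed to exist and to tend to the same multiple of $\pi$ at both ends.

This leaves the solvability of the Cauchy problem open. For given initial values, $\theta_0(t)$ can be prescribed at will, and one must decide which choices, if any, give the required behaviour at infinity.

The same difficulty occurs in the continuous case, where it was discussed by Kaup and Newell [6]. Pelinovsky and Sakovich [7] proved well-posedness under an integral constraint and a bound on the amplitude, and half-line problems are treated in [8, 9]. For the related Maxwell–Bloch system, non-uniqueness and essential singularities of the spectral data appear at a formal level in [10]. Li and Miller [11] proved non-uniqueness and generic relaxation to the stable vacuum for Schwartz pulses supported on a half line, without eigenvalues or spectral singularities. We know of no necessary and sufficient condition for solvability with the vacuum prescribed at both ends.

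We have two purposes. The first is to give such a condition for every datum of finite energy,

$$E=\sum_n(1-\cos u_n)<\infty ,$$

with no hypothesis on the zeros of $a$. We scale time so that $\gamma=1$ in (1.1). Let $\delta$ be the largest number for which $e^{i\delta/k}a(k)$ is bounded in the upper half plane, and let $\eta_\pm\in\{1,-1\}$ be the prescribed limits of $e^{i\theta_n}$ as $n\to\pm\infty$. We prove that $0\le\delta\le E$ and obtain the following classification on any interval $0\le t\le\tau$ (Theorems 1 and 2).

| $(\eta_-,\eta_+)$ | Existence | Uniqueness | $a(k,t)$ | $b(k,t)$ |
|---|---|---|---|---|
| $(\eta,\eta)$ | if and only if $\delta=0$ | yes | $a$ | $e^{-2i\eta t/k}b$ |
| $(-1,1)$ | if and only if $\tau\le\delta/2$ | yes | $e^{2it/k}a$ | $b$ |
| $(1,-1)$ | always | never | $e^{-2it/k}a$ | $b$ |

In this generality the initial condition is imposed on the differences $u_n$, and the limits are taken in $L^2(0,\tau)$.

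Our second purpose is to obtain the pointwise statement for data that satisfy (1.2) and tend to $r_\pm\pi$, $r_\pm\in\mathbb Z$ (Theorem 3). If $r_+-r_-$ is even, which includes the case of [4], there is always a unique global continuous solution, and it depends on the datum in a locally Lipschitz way. If $r_+-r_-$ is odd, the solution contains an arbitrary function in one time direction and has lifespan $\delta/2$ in the other. Every finite lifespan occurs.

Section 7 gives the classification in the doubly discrete case. There $\delta/2$ is replaced by the order of the zero of $a$ at $k=i\gamma$.

## 2. Real form of the Orfanidis Lax pair

With $\phi_n=\frac12(\theta_{n+1}+\theta_n)$, equation (1.1) reads

$$\dot u_n=2\sin\phi_n,\qquad \phi_n=\theta_n+u_n=\theta_{n+1}-u_n.\tag{2.1}$$

A *solution* is a family of real measurable functions $\theta_n(t)$ such that the $u_n$ are absolutely continuous and (2.1) holds almost everywhere. Its *datum* is $u^0=u(0)$. We identify two solutions if they have the same $u_n$ and, almost everywhere, the same $e^{i\theta_0}$. If the $\theta_n$ are continuous, then the $u_n$ are $C^1$ and (1.1) holds everywhere.

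Given $u^0$ and one measurable function $\theta_N(t)$, the equations (2.1) can be solved one after another, uniquely and globally. Thus the solutions with a given datum are parametrized by $e^{i\theta_0(t)}$. By Gronwall's inequality each $u_n(t)$ depends continuously on $e^{i\theta_0}\in L^2(0,t)$ and on finitely many $u^0_l$.

We use two symmetries, *time reversal* and *reflection*:

$$\theta_n(t)\mapsto\pi+\theta_n(-t),\qquad \theta_n(t)\mapsto\pi+\theta_{-n}(t).$$

Because of the first, it is enough to consider $t\ge0$.

The Lax pair of [2, 4] is

$$\chi_{n+1}=(e^{-i\sigma_3u_n}+ik\sigma_1)\chi_n,\qquad \partial_t\chi_n=(ik)^{-1}e^{-i\sigma_3\theta_n}\sigma_1\chi_n .$$

We conjugate it by a constant unitary matrix that takes the Pauli matrices $\sigma_1,\sigma_3$ to $\sigma_3,\sigma_2$, and we divide the first matrix by $1-ik$. Put

$$\lambda=\frac ik,\qquad z=\frac{\lambda-1}{\lambda+1},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R(\alpha)=e^{\alpha J},\qquad S(\alpha)=R(\alpha)\sigma_3 .$$

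The regions $\operatorname{Im}k>0$, $\operatorname{Re}\lambda>0$ and $|z|<1$ correspond to each other. The two Lax matrices become

$$L_n=\frac{\lambda R(u_n)-\sigma_3}{\lambda+1}=R(\tfrac{u_n}2)\begin{pmatrix}z&0\\0&1\end{pmatrix}R(\tfrac{u_n}2)\qquad\text{and}\qquad-\lambda S(\theta_n).\tag{2.2}$$

Both $L_n$ and its adjugate $L_n^\sharp=zL_n^{-1}$ are contractions for $|z|\le1$ and unitary for $|z|=1$.

Let $T_n(t,s)$ solve $\partial_tT_n=-\lambda S(\theta_n)T_n$ with $T_n(s,s)=\mathbf 1$, and write $T_n(t)=T_n(t,0)$. The compatibility condition gives

$$T_{n+1}(t,s)L_n(s)=L_n(t)T_n(t,s),\qquad T_n(t,s)L_n^\sharp(s)=L_n^\sharp(t)T_{n+1}(t,s).\tag{2.3}$$

The matrix $T_n$ is entire in $\lambda$, has determinant $1$, and is unitary for imaginary $\lambda$. Moreover

$$\|T_n(t,s)\|\le e^{|t-s||\operatorname{Re}\lambda|},\qquad T_n|_{-\lambda}=JT_nJ^{-1},\qquad L_n|_{-\lambda}=z^{-1}JL_nJ^{-1}.\tag{2.4}$$

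We shall also use the following standard fact. If the coefficients of linear differential systems are uniformly bounded and converge weakly in $L^2(0,\tau)$, then the fundamental solutions converge uniformly to that of the limit system. It follows by applying the Arzelà–Ascoli theorem to the integral equations.

## 3. Direct scattering problem

### 3.1 Existence and analyticity of the Jost solutions

We construct the Jost solutions for $E<\infty$ by the usual argument of nonlinear Fourier analysis [12]. Since $L_n$ depends only on $u_n$ modulo $2\pi$, we may assume here that $u\in\ell^2$. Let $e_1,e_2$ be the standard basis, and put

$$\nu_n^N=L_n^\sharp\cdots L_{N-1}^\sharp e_1 .$$

This polynomial in $z$ has length $1$ on the unit circle. Its first component at $z=0$ is

$$P=\cos\frac{u_n}2\,\cos\frac{u_{N-1}}2\prod_{j=n}^{N-2}\cos\frac{u_j+u_{j+1}}2 .$$

For numbers $x_j\in[-1,1]$ we have $1-\prod x_j\le\sum(1-x_j)$. Hence, in the Hardy space $H^2$ of the disc,

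$$\|\nu_n^N-e_1\|^2=2-2P\le\sum_{j\ge n}u_j^2 .$$

By unitarity, $\|\nu_n^{N'}-\nu_n^N\|=\|\nu_N^{N'}-e_1\|$ for $N'>N$. So $\nu_n^N$ converges in $H^2$ to a function $\nu_n$, and

$$\nu_n=L_n^\sharp\nu_{n+1},\qquad \|\nu_n-\nu_n^N\|^2\le\sum_{j\ge N}u_j^2 .\tag{3.1}$$

We have $|\nu_n|\le1$ in the disc, $|\nu_n|=1$ almost everywhere on the circle, and $\nu_n\to e_1$ as $n\to+\infty$. By (3.1), $\nu_n$ depends continuously on $u\in\ell^2$.

In the same way we define

$$\mu_n=\lim_{N\to\infty}L_{n-1}\cdots L_{-N}e_2,\qquad \mu_{n+1}=L_n\mu_n .$$

Reflection replaces $\nu_n$, $\mu_n$, $T_n$ by $J^{-1}\mu_{-n}$, $J\nu_{-n}$, $JT_{-n}J^{-1}$.

### 3.2 Order at $k=0$

We use the canonical factorization of bounded analytic functions [13, Ch. II]. For $0\ne f\in H^\infty$, let $v(f)$ be the mass of the singular measure of $f$ at $z=1$. Since $\lambda=(1+z)/(1-z)$, the corresponding inner factor is $e^{-v(f)\lambda}$.

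The function $v$ is additive on products, so it extends to the field of quotients of $H^\infty$. We put $v(0)=+\infty$. Nonzero rational functions have $v=0$.

Suppose that $f\neq0$ and that $e^{-c\lambda}f\in H^\infty$ for some real $c$. Then $v(f)$ is the largest $s$ for which $e^{s\lambda}f$ is bounded, and

$$|f(\lambda)|\le\|f\|_{L^\infty(i\mathbb R)}\,e^{-v(f)\operatorname{Re}\lambda},\qquad\operatorname{Re}\lambda>0.\tag{3.2}$$

Passing to a common denominator, we obtain on the whole field

$$v(fg)=v(f)+v(g),\qquad v(f+g)\ge\min\{v(f),v(g)\}.\tag{3.3}$$

For a vector or a matrix, $v$ denotes the minimum over the entries.

Since $v(L_n^{\pm1})\ge0$, the number $v(\nu_n)\ge0$ does not depend on $n$. At $\lambda=1$ the first component of $\nu_n$ is bounded by $e^{-v(\nu_n)}$ and tends to $1$. The same reasoning applies to $\mu_n$, so

$$v(\nu_n)=v(\mu_n)=0.\tag{3.4}$$

### 3.3 Scattering data

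We define

$$a=\det(\nu_n,\mu_n)\quad(|z|<1),\qquad b=\nu_0^\dagger\mu_0\quad(|z|=1),\qquad \delta=v(a).$$

The function $a$ is bounded by $1$, does not depend on $n$, and is unchanged by reflection. We shall see in Section 5.2 that $a\not\equiv0$; until then $\delta=+\infty$ is allowed. Under (1.2), $a$ is the coefficient $a^+$ of [4], and $b$ is $b^+$ up to a constant unimodular factor.

In the closed disc we have $\|\partial L_n/\partial u_n\|=|\lambda/(\lambda+1)|\le1$. So for $u\in\ell^1$ the limits in Section 3.1 are uniform, and $\nu_n$, $\mu_n$, $a$ are continuous in the closed disc. They are $1$-Lipschitz functions of $u\in\ell^1$ in the supremum norm. Since $L_n=R(u_n)$ at $\lambda=\infty$,

$$\mu_n|_{\lambda=\infty}=R\Big(\sum_{l<n}u_l\Big)e_2,\qquad a|_{\lambda=\infty}=\cos\sum_lu_l\qquad(u\in\ell^1).\tag{3.5}$$

## 4. Time evolution of spectral data

Consider any solution on $[0,\tau]$ whose datum has finite energy. No boundary condition is imposed. From (2.1),

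$$\partial_t(1-\cos u_n)=\cos\theta_n-\cos\theta_{n+1}.\tag{4.1}$$

Summing over finite ranges of $n$ shows that $E(t)\le E(0)+2t$. It then shows that the limits

$$p_\pm(t)=\lim_{n\to\pm\infty}\int_0^t\cos\theta_n\,ds$$

exist, and that

$$E(t)=E(0)+p_-(t)-p_+(t).\tag{4.2}$$

The functions $p_\pm$ are $1$-Lipschitz. We put $\eta_\pm=\dot p_\pm$. Reflection replaces $\eta_\pm$ by $-\eta_\mp$. From now on $T,\nu,\mu$ without an index refer to $n=0$.

**Theorem 1.** *For almost every $t$ we have $\eta_\pm(t)\in\{1,-1\}$, and $e^{i\theta_n}\to\eta_\pm$ in $L^2(0,\tau)$ as $n\to\pm\infty$. Moreover*

$$T(t)\nu(0)=e^{-\lambda p_+(t)}\nu(t),\qquad T(t)\mu(0)=e^{\lambda p_-(t)}\mu(t),\tag{4.3}$$

$$a(t)=e^{\lambda(p_+(t)-p_-(t))}a(0),\qquad b(t)=e^{-\lambda(p_+(t)+p_-(t))}b(0).\tag{4.4}$$

*Proof.* The functions $e^{iu_n}$ are uniformly Lipschitz and tend to $1$ at each $t$, so they do so uniformly. Therefore

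$$2\int_0^t\sin\phi_n\,ds=u_n(t)-u_n(0)\to0 .$$

It follows that $\sin\theta_n\to0$ weakly, while $\cos\theta_n\to\eta_\pm$ weakly by definition. Hence $T_n(t)\to e^{-\lambda p_\pm(t)\sigma_3}$.

By (2.3),

$$T(t)\nu_0^N(0)=L_0^\sharp(t)\cdots L_{N-1}^\sharp(t)\,T_N(t)e_1 .$$

The factors $L^\sharp$ are contractions, so the limit $N\to\infty$ gives the first formula in (4.3). The second follows by reflection. Formula (4.4) follows because $\det T=1$ and $T$ is unitary for imaginary $\lambda$.

It remains to prove the first assertion. By (3.4), some component of $\nu(t)$ has $v=0$. According to which one it is, put $w(t)=e_2/\nu^{(1)}(t)$ or $w(t)=-e_1/\nu^{(2)}(t)$. The matrix $G(t)=(\nu(t),w(t))$ has determinant $1$, and $v(G^{\pm1})=0$. Write $p=p_+$. By (4.3) and (2.4), for $s<t$,

$$G(t)^{-1}T(t,s)G(s)=\begin{pmatrix}e^{-\lambda(p(t)-p(s))}&x(t,s)\\0&e^{\lambda(p(t)-p(s))}\end{pmatrix},\qquad v(x(t,s))\ge-(t-s).\tag{4.5}$$

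Multiplying these matrices along a partition $s=t_0<\dots<t_M=t$ gives

$$x(t,s)=\sum_{j=1}^M e^{-\lambda(p(t)-p(t_j))}\,x(t_j,t_{j-1})\,e^{\lambda(p(t_{j-1})-p(s))}.$$

We apply (3.3) and let the mesh tend to zero. This yields $v(x(t,s))\ge-D$, where

$$D=D(s,t)=2\max_{[s,t]}p-p(s)-p(t).$$

Since $|p(t)-p(s)|\le D$, we also have $v(T(t,s))\ge-D$. We apply (3.2) to $\xi^\dagger T\xi'$ for constant unit vectors $\xi,\xi'$ and use the symmetry in (2.4). The result is $\|T(t,s)\|\le e^{D|\operatorname{Re}\lambda|}$ in the whole plane.

Bernstein's inequality [14, Ch. 11] states that an entire function of exponential type at most $D$, bounded by $1$ on a line, has derivative bounded by $D$ on that line. At $\lambda=0$ we have $\partial_\lambda T(t,s)=-\int_s^tS(\theta_0)\,dt'$, and the norm of this matrix is $|\int_s^te^{i\theta_0}dt'|$. Therefore

$$\Big|\int_s^te^{i\theta_0}\,dt'\Big|\le D(s,t)\le\int_s^t|\eta_+|\,dt' .\tag{4.6}$$

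Lebesgue's differentiation theorem now gives $|\eta_+|=1$ almost everywhere. Thus $e^{i\theta_n}$ and its weak limit $\eta_+$ have the same norm, and the convergence is strong. Reflection gives the result at $-\infty$. ∎

The matrix $T$ is the hyperbolic development of the plane curve $\int e^{i\theta_0}dt$. The idea of relating its growth to the length of the curve goes back to Hambly and Lyons [15]; for later work on recovering the length see [16]. We use no result from these papers.

## 5. Cauchy problem

Throughout this section $u^0$ is a datum of finite energy.

### 5.1 Vacuum prescribed at one end

**Proposition 1.** *There is a solution $\theta^+$ on $[0,\infty)$ with datum $u^0$ and $\eta_+\equiv1$. Every solution on $[0,\tau]$ with this datum and $\eta_+\equiv1$ coincides with it. Likewise there is a unique solution $\theta^-$ with $\eta_-\equiv-1$.*

*Proof.* For uniqueness we use a Liouville argument of the kind familiar from the local Borg–Marchenko theorem [17]. Take two solutions with $p_+(t)=t$, and mark the second by a tilde. We may use the same $G(0)$ for both. By (4.5),

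$$\tilde T(t)T(t)^{-1}=\tilde G(t)\begin{pmatrix}1&e^{-\lambda t}\big(\tilde x(t,0)-x(t,0)\big)\\0&1\end{pmatrix}G(t)^{-1}.$$

The right-hand side has $v\ge0$. By (3.2) and (2.4), the entire function on the left is bounded in the plane. It therefore equals its value $\mathbf 1$ at $\lambda=0$. So $\tilde T(t)=T(t)$ for all $t$, and $e^{i\tilde\theta_0}=e^{i\theta_0}$ almost everywhere.

For existence, suppose first that $u_n^0\in2\pi\mathbb Z$ for $n\ge N$. Then the choice $\theta_N\equiv0$ gives $\eta_+\equiv1$. Such data are dense. It is therefore enough to consider data $u^{(j)}$, with $u^{(j)}-u^0\to0$ in $\ell^2$, that have solutions $\theta^{(j)}$ with $\eta_+\equiv1$.

Along a subsequence, $e^{i\theta_0^{(j)}}$ converges weakly on bounded intervals to a function $\omega$ with $|\omega|\le1$. Then $T^{(j)}(t)$ converges to the fundamental solution $\hat T(t)$ of the limit system. For $\operatorname{Re}\lambda>0$ we have

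$$|\hat T(t)\nu(0)|\le e^{-t\operatorname{Re}\lambda},\qquad \|\hat T(t)^{-1}\|\le\exp\Big(\operatorname{Re}\lambda\int_0^t|\omega|\,ds\Big).$$

The first bound follows from (4.3) and the continuity of $\nu$ in the datum. The second holds because the weak limit of $S(\theta_0^{(j)})$ is a real symmetric matrix of norm $|\omega|$. Together they give

$$0=v(\nu(0))\ge t-\int_0^t|\omega|\,ds .$$

Hence $|\omega|=1$ almost everywhere, and the convergence to $\omega$ is strong in $L^2(0,t)$.

The solution with datum $u^0$ and $e^{i\theta_0}=\omega$ has $T=\hat T$. By (4.3), $p_+(t)=v(T(t)\nu(0))\ge t$, so $\eta_+\equiv1$. Reflection gives $\theta^-$. ∎

### 5.2 Vacuum prescribed at both ends

**Theorem 2.** *Every datum of finite energy satisfies $0\le\delta\le E$. Let $\tau>0$.*

*(a) A solution on $[0,\tau]$ with $(\eta_-,\eta_+)\equiv(1,1)$ exists if and only if $\delta=0$. It is then unique, and it continues to all real $t$. The same holds for $(-1,-1)$.*

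*(b) A solution on $[0,\tau]$ with $(\eta_-,\eta_+)\equiv(-1,1)$ exists if and only if $\tau\le\delta/2$. It is then unique.*

*(c) There are always infinitely many solutions with $(\eta_-,\eta_+)\equiv(1,-1)$. Every continuous $\theta_0$ gives one, unless $e^{i\theta_0}$ coincides almost everywhere with $e^{i\theta_0^+}$, or with $e^{i\theta_0^-}$, on some interval $[0,\varepsilon]$.*

*Proof.* We claim that the solution $\theta^+$ satisfies

$$p_-(t)=\max\{-t,\;t-\delta\}.\tag{5.1}$$

Expanding in the columns of $G(0)$, we have $\mu(0)=c\,\nu(0)+a(0)w(0)$ with $v(c)\ge0$. Hence, by (4.3), (3.3) and (2.4),

$$-p_-(t)=v\big(T(t)\mu(0)\big)\ge\min\{t,\;\delta-t\}.$$

In the other direction, $p_-(t)\ge-t$ always holds. Also $a(t)$ is bounded, so (4.4) gives $\delta-t+p_-(t)=v(a(t))\ge0$. This proves (5.1).

By (4.2) and (5.1), the energy of $\theta^+$ is

$$E(t)=E(0)-\min\{2t,\delta\}.\tag{5.2}$$

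Since $E(t)\ge0$ for all $t$, we get $\delta\le E(0)$. In particular $a\not\equiv0$.

Formula (5.1) says that $\theta^+$ has $\eta_-=-1$ for $t<\delta/2$ and $\eta_-=1$ afterwards. By Proposition 1, $\theta^+$ is the only candidate whenever $\eta_+\equiv1$. This proves (b) and the case $(1,1)$ of (a) for $t\geq 0$. The two symmetries give the rest of (a).

For (c), let $\theta_0$ be continuous. We show that $p_+$ has no local minimum in $(0,\tau)$. Suppose that $t_*$ is one. Since $|\dot p_+|=1$, the function $p_+$ takes values above $p_+(t_*)$ arbitrarily close to $t_*$ on both sides. Choose a level slightly above $p_+(t_*)$, and let $s<t_*<t$ be the nearest points at which it is attained. Then $D(s,t)=0$, so (4.6) gives $\int_s^te^{i\theta_0}dt'=0$. As $t-s$ can be made arbitrarily small, this contradicts the continuity of $\theta_0$.

Consequently there is $t_+\in[0,\tau]$ such that $\eta_+=1$ before $t_+$ and $\eta_+=-1$ after it. On $[0,t_+]$ the solution is $\theta^+$. Under the hypothesis of (c) this forces $t_+=0$, and reflection gives $\eta_-\equiv1$. The hypothesis holds, for example, for all but at most two of the functions $\theta_0(t)=ct$, $c\in\mathbb R$. ∎

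Every value of $\delta$ occurs, and the bound $\delta\le E$ is sharp. Indeed, for $u^0=0$ we have $\theta_0^+=0$ and $\theta_0^-=\pi$, so the choice $\theta_0\equiv\pi/2$ falls under (c). By (4.2) and (4.4), the resulting $u(t)$ has $a=e^{-2\lambda t}$ and $\delta=E=2t$.

The proof also explains why different laws govern $t>0$ and $t<0$, as was noticed in [4]. With vacua $(1,1)$, the function $\theta_0(t)$ is determined for $t>0$ by the $u_n^0$ with $n\ge0$, and for $t<0$ by those with $n<0$.

### 5.3 Dependence on the datum

Data with $u_n\in2\pi\mathbb Z$ for all but finitely many $n$ are dense. They have $\delta=0$, because $a$ is then a nonzero polynomial in $z$. The flow extends continuously from these data exactly to the set where $\delta=0$.

**Corollary.** *Let $u^{(j)}$ be data with $\delta=0$ such that $u^{(j)}-u^0\to0$ in $\ell^2$. Let $u^{(j)}(t)$ be their solutions with vacua $(1,1)$, and fix $t>0$. The sequences $(e^{iu_n^{(j)}(t)}-1)_n$ converge in $\ell^2$ if and only if $u^0$ has $\delta=0$.*

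*Proof.* By the proof of Proposition 1 and uniqueness, $e^{i\theta_0^{(j)}}\to e^{i\theta_0^+}$ in $L^2(0,t)$. So the sequences converge componentwise to that of $\theta^+$. Their squared norms equal $2E(u^{(j)})$ and tend to $2E(u^0)$. By (5.2), the squared norm of the limit is $2E(u^0)-2\min\{2t,\delta\}$. ∎

## 6. Summable potentials

We now take initial values $\theta_n^0$ with $u^0\in\ell^1$ and $\theta_n^0\to r_\pm\pi$ as $n\to\pm\infty$, where $r_\pm\in\mathbb Z$. A *decaying solution* is a solution with continuous $\theta_n$ such that $\theta_n(0)=\theta_n^0$ and $\theta_n(t)\to r_\pm\pi$ for every $t$.

**Theorem 3.** *(a) If $r_+-r_-$ is even, there is exactly one decaying solution for $t\in\mathbb R$. For each $\tau$ there is a constant $C$, depending on $\tau$ and $u^0$, such that*

$$\sup_{n\in\mathbb Z,\ |t|\le\tau}|\tilde\theta_n(t)-\theta_n(t)|\le C\|\tilde u^0-u^0\|_{\ell^1}$$

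*for all initial values with the same limits and with $\|\tilde u^0-u^0\|_{\ell^1}<1/4$.*

*(b) If $r_-$ is odd and $r_+$ is even, a decaying solution on $[0,\tau]$ exists if and only if $\tau\le\delta/2$, and it is unique. The lifespan $\delta/2$ takes every value in $[0,\infty)$.*

*(c) If $r_-$ is even and $r_+$ is odd, every $h\in C^1[0,\tau]$ with $h(0)=\theta_0^0$ is the component $\theta_0$ of exactly one decaying solution.*

*In all cases the limits as $n\to\pm\infty$ are uniform on bounded time intervals.*

### 6.1 An estimate for the linearized equation

We need a bound on $\partial\theta_n(t)/\partial u_j^0$ that is uniform in $n$ and $j$. Fix an integer $N$, a continuous function $h$ on $[0,\tau]$, and a constant unit vector $\xi$. For $(u_l^0)_{l<N}\in\ell^1$, let $\theta_n$, $n\le N$, be the continuous solution with $\theta_N=h$. Put

$$A(\lambda)=\det\big(\xi,\;e^{-\lambda\tau}T_N(\tau)\mu_N(0)\big).$$

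By Section 3.3, $A$ is $1$-Lipschitz in $u^0\in\ell^1$, uniformly for $\operatorname{Re}\lambda\ge0$.

**Lemma 1.** *Let $\rho_0\ge2$. Suppose that $|A(\lambda)|\ge1/2$ for $\operatorname{Re}\lambda\ge0$, $|\lambda|\ge\rho_0$. Then, for all $n\le N$, $j<N$ and $0\le t\le\tau$,*

$$\Big|\frac{\partial\theta_n(t)}{\partial u_j^0}\Big|\le64\,e^{(2\rho_0+1)\tau}.$$

*Proof.* Let a prime denote $\partial/\partial u_j^0$. For $n>j$ we have $\theta_n'=0$, and for $n\le j$ we have $\theta_n'(0)=-2$. So we may take $q=j-n\ge0$ and $t>0$. Put

$$\Lambda(t)=L_j(t)\cdots L_n(t),\qquad \Psi=T_n(t)L_n(0)^{-1}\cdots L_{j-1}(0)^{-1}.$$

We differentiate the identity $T_{j+1}(t)\Lambda(0)=\Lambda(t)T_n(t)$, in which $T_{j+1}'=0$. This gives

$$\Psi\,L_j(0)^{-1}L_j(0)'\,\Psi^{-1}=\Lambda(t)^{-1}\Lambda(t)'+T_n(t)'\,T_n(t)^{-1}.$$

We average this over a circle $|\lambda|=\rho\ge2$. The last term is entire and vanishes at $\lambda=0$, so its mean is zero. The term $\Lambda^{-1}\Lambda'$ is analytic for $1<|\lambda|\le\infty$. At infinity $\Lambda=R(\frac12(\theta_{j+1}-\theta_n))$, so its mean is $-\frac12\theta_n'(t)J$. By (2.2), $\|L_j(0)^{-1}L_j(0)'\|\le\rho/(\rho-1)\le2$. Therefore

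$$|\theta_n'(t)|\le4\max_{|\lambda|=\rho}\|\Psi\|\,\|\Psi^{-1}\|.\tag{6.1}$$

By (2.4) it is enough to estimate the right-hand side for $\operatorname{Re}\lambda\ge0$.

For $l\le N$ define

$$\hat\nu_l(t)=e^{-\lambda(\tau-t)}L_l^\sharp(t)\cdots L_{N-1}^\sharp(t)\,T_N(t,\tau)\xi,\qquad \hat\mu_l(t)=e^{-\lambda t}T_l(t)\mu_l(0).$$

Both vectors have length at most $1$. By (2.3), the matrix $\Phi_l(t)=(\hat\nu_l(t),\hat\mu_l(t))$ has determinant $A$ for all $l$ and $t$, and

$$\Psi=\Phi_n(t)\begin{pmatrix}z^{-q}e^{-\lambda t}&0\\0&e^{\lambda t}\end{pmatrix}\Phi_j(0)^{-1}.$$

For $|\lambda|\ge\rho_0$ we have $\|\Phi\|\,\|\Phi^{-1}\|=\|\Phi\|^2/|A|\le4$. Hence

$$\|\Psi\|\,\|\Psi^{-1}\|\le16\exp\big|2t\operatorname{Re}\lambda+q\log|z|\big| .\tag{6.2}$$

For $|\lambda|\ge2$ we have $|\log z+2/\lambda|\le|\lambda|^{-3}$. So on $|\lambda|=\rho$ the exponent in (6.2) is at most

$$2\rho\,|t-q\rho^{-2}|+q\rho^{-3}.$$

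We choose $\rho=\max\{\rho_0,\sqrt{q/t}\}$. The first term then vanishes unless $\rho=\rho_0$, in which case it is at most $2\rho_0\tau$. The second term is at most $\tau$. With (6.1) this proves the lemma. ∎

### 6.2 Existence of decaying solutions

**Lemma 2.** *Let $r$ be even. Suppose that a continuous solution has $\theta_{n_0}\in C^1[0,\tau]$ and $\theta_n(0)=r\pi$ for all $n\le n_0$. Then $\theta_n\to r\pi$ uniformly on $[0,\tau]$ as $n\to-\infty$.*

*Proof.* All the $\theta_n$ are $C^1$, and (2.1) gives $\dot\theta_{n+1}^2-\dot\theta_n^2=8\,\partial_t(1-\cos\phi_n)$. Hence

$$\int_0^t\dot\theta_n^2\,ds+8\sum_{l=n}^{n_0-1}\big(1-\cos\phi_l(t)\big)=\int_0^t\dot\theta_{n_0}^2\,ds .\tag{6.3}$$

So the $\theta_n$, $n\le n_0$, are equicontinuous, and $e^{i\phi_n(t)}\to1$. Also $e^{iu_n(t)}\to1$, by (4.1). Thus $e^{i\theta_n}\to1$ uniformly, and continuity in $t$ fixes the limit as $r\pi$. ∎

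*Proof of Theorem 3.* By dominated convergence, a decaying solution has $\eta_\pm\equiv(-1)^{r_\pm}$. A continuous $\theta_0$ is determined by $e^{i\theta_0}$ and its initial value. So uniqueness in (a) and (b), and the necessity of $\tau\le\delta/2$, follow from Theorem 2. Uniqueness in (c) was noted in Section 2.

(a) By the two symmetries and a shift by a multiple of $2\pi$, we may assume that $t\ge0$ and $r_+=0$. By (3.5), $a=\pm1$ at $\lambda=\infty$. Choose $\rho_0\ge2$ so that $|a|\ge3/4$ for $\operatorname{Re}\lambda\geq0$, $|\lambda|\ge\rho_0$. Let $B$ be the open ball in $\ell^1$ with centre $u^0$ and radius $1/4$.

For a finitely supported $\tilde u^0\in B$, take $N$ to the right of the support, $h=0$ and $\xi=e_1$. Then $\tilde\theta_n=0$ for $n\ge N$, and $A$ is the coefficient $a$ of $\tilde u^0$. So Lemma 1 applies. Integrating along segments, we see that the map $\tilde u^0\mapsto\tilde\theta$ is Lipschitz for the supremum norm on $\mathbb Z\times[0,\tau]$.

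This map extends to all of $B$ by continuity. Its values are continuous solutions that tend to $0$ uniformly as $n\to+\infty$ and satisfy $\tilde\theta_n(0)=-2\sum_{l\ge n}\tilde u_l^0$. If $-2\sum_l\tilde u_l^0=r_-\pi$, we choose finitely supported approximants with the same sum. Lemma 2 then gives the uniform limit $r_-\pi$ at $-\infty$.

(b) Apply (a) to the initial values equal to $\theta_n^0$ for $n\ge0$ and to $r_+\pi$ for $n<0$. Use the resulting function $\theta_0(t)$ with the original datum. The components with $n\ge0$ are unchanged, so this solution is $\theta^+$. Thus $\theta^+$ has a continuous version, with initial values $\theta^0_n$, that tends to $r_+\pi$ uniformly at $+\infty$.

By reflection, the same holds for $\theta^-$ at $-\infty$. By (5.1) and Proposition 1, the two solutions coincide on $[0,\delta/2]$. The values taken by $\delta$ are found in Section 6.3.

(c) By reflection it is enough to consider $n\to-\infty$. Take $N=0$ and $\xi=R(h(\tau)/2)e_1$. With $\hat\nu_0$ as in the proof of Lemma 1, put $y(t)=R(-h(t)/2)\hat\nu_0(t)$. Then $|y|\le1$, $y(\tau)=e_1$, and

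$$\dot y_1=\tfrac12\dot h\,y_2,\qquad y_2(t)=\tfrac12\int_t^\tau e^{-2\lambda(s-t)}\dot h(s)y_1(s)\,ds .$$

The functions $\dot h y_1$, for $\operatorname{Re}\lambda\ge0$, are bounded and equicontinuous. So the Riemann–Lebesgue lemma gives $y_2\to0$, and hence $y_1\to1$, as $\lambda\to\infty$ in the closed half plane. By (3.5),

$$A=\det\big(\hat\nu_0(0),\mu_0(0)\big)\to\cos\Big(\tfrac12h(0)-\sum_{l<0}u_l^0\Big)=\cos\frac{r_-\pi}2=\pm1 .$$

Thus Lemma 1 applies, with one value of $\rho_0$, throughout the ball of radius $1/4$ about $(u_l^0)_{l<0}$. We approximate this sequence by finitely supported ones with the same sum. The corresponding solutions converge to ours uniformly for $n\le0$ and $0\le t\le\tau$, and Lemma 2 applies to each of them. ∎

### 6.3 Summable data with prescribed lifespan

Finitely supported data have $\delta=0$. To obtain a lifespan $\tau>0$, apply Theorem 3(c) with

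$$\theta_n^0=0\ \ (n<0),\qquad\theta_0^0=-\tfrac\pi2,\qquad\theta_n^0=\pi\ \ (n>0),\qquad h(t)=-\tfrac\pi2-2\sqrt2\,t .$$

The solution is smooth, and (1.1) gives $\dot\theta_n(0)=0$ for $n\ne0$. By (4.4), the sequence $\pi+\theta_n(\tau)$ has $\delta=2\tau$, and its limits are $\pi$ and $2\pi$. It remains to show that $u(\tau)\in\ell^1$. By reflection we need only treat $n\to-\infty$.

Fix $n_1<0$ such that $|\theta_n|\le1$ on $[0,\tau]$ for $n\le n_1$, and consider only such $n$. Norms below are in $L^2(0,\tau)$, and constants do not depend on $n$.

From $\dot\theta_{n+1}=\dot\phi_n+2\sin\phi_n$ and $\dot\theta_n=\dot\phi_n-2\sin\phi_n$ we get the lattice form of a conservation law used in [7]:

$$Q_{n+1}-Q_n=\partial_t\Big(4\dot\phi_n^2\cos\phi_n-16\int_0^{\phi_n}\sin^3x\,dx\Big),\qquad Q_n=\ddot\theta_n^2-\tfrac14\dot\theta_n^4 .$$

The bracket vanishes at $t=0$. At $t=\tau$ its first term is nonnegative, and its second is summable over $n$ by (6.3). Hence $\int_0^\tau Q_n\,dt\le C$. We also have $\|\dot\theta_n\|\le C$, by (6.3), and $\int_0^\tau\dot\theta_n^4\,dt\le2\|\dot\theta_n\|^3\|\ddot\theta_n\|$. So $\|\ddot\theta_n\|\le C$, and interpolation gives $\|\dot\theta_n\|^2\le C\|\theta_n\|$.

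By (4.1), the numbers

$$f_n=\int_0^\tau(1-\cos\theta_n)\,dt=\sum_{l<n}\big(1-\cos u_l(\tau)\big)$$

increase with $n$, and they are comparable to $\|\theta_n\|^2$. Put $F_n=\sum_{l<n}f_l$. Using $\theta_l=\phi_l-u_l$, then (6.3) and (4.1), we find

$$F_n\le C\sum_{l<n}\big(\|\phi_l\|^2+\|u_l\|^2\big)\le C\big(\|\dot\theta_n\|^2+f_n\big)\le Cf_n^{1/2}.$$

The same bound holds for $F_{n+1}=F_n+f_n$. If some $F_n$ vanishes, there is nothing to prove. Otherwise

$$\frac1{F_n}-\frac1{F_{n+1}}=\frac{f_n}{F_nF_{n+1}}\ge c>0 .$$

So $F_n=O(|n|^{-1})$, and monotonicity gives $f_n=O(n^{-2})$. By the Cauchy–Schwarz inequality, $\sum_{2n\le l<n}|u_l(\tau)|=O(|n|^{-1/2})$. Summing over dyadic $n$ gives $u(\tau)\in\ell^1$. This completes the proof of Theorem 3.

## 7. Doubly discrete case

Let $\theta_n=\theta_{n,m}$ and $\tilde\theta_n=\theta_{n,m+1}$ be consecutive rows, and put $\beta_n=\frac12(\theta_n+\tilde\theta_n)$. The Hirota–Bianchi equation is

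$$\sin\Big(\frac{\beta_{n+1}-\beta_n}2-u_n\Big)=\gamma\sin\frac{\beta_{n+1}+\beta_n}2 .\tag{7.1}$$

Each value of $\theta$ matters only modulo $4\pi$, and uniqueness is understood in that sense. Adding $\pi$ to $\theta$ changes the sign of $\gamma$, so we take $\gamma>0$. We exclude the degenerate value $\gamma=1$.

The vacua of a step are $\eta_\pm=\lim_{n\to\pm\infty}e^{i\beta_n}$. If $\theta_n\to r_\pm\pi$, then the next row has the same limits modulo $4\pi$ exactly when $\eta_\pm=(-1)^{r_\pm}$. A step is a Bäcklund transformation, and the proof below rests on the classical way in which such transformations add or remove an eigenvalue.

**Theorem 4.** *Let the initial row have finite energy, and let $d\ge0$ be the order of the zero of $a$ at $k=i\gamma$. Every following row has finite energy, every step has vacua $\eta_\pm\in\{1,-1\}$, and*

$$\tilde a=\zeta^{(\eta_--\eta_+)/2}a,\qquad\tilde b=\zeta^{(\eta_-+\eta_+)/2}b,\qquad\zeta=\frac{k-i\gamma}{k+i\gamma}.\tag{7.2}$$

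*Prescribe the same pair $(\eta_-,\eta_+)$ for $M\ge1$ steps.*

*(a) For $\eta_-=\eta_+$, a solution exists if and only if $d=0$, and it is unique.*

*(b) For $(-1,1)$, a solution exists if and only if $M\le d$, and it is unique.*

*(c) For $(1,-1)$, solutions always exist, with one free real parameter at each step.*

*Proof.* The order $d$ is finite because $a\not\equiv0$. We first work at $\lambda=1/\gamma$, where $z=z_0=(1-\gamma)/(1+\gamma)$ and $0<|z_0|<1$. There the $L_n$ are real and invertible, and the vectors $\nu_n,\mu_n$ are real and nonzero. We again take $u\in\ell^2$.

Put $\ell_n=R(\beta_n/2)e_1$. Equation (7.1) says that

$$\det\big((R(u_n)-\gamma\sigma_3)\ell_n,\;\ell_{n+1}\big)=0 ,$$

that is, $\ell_{n+1}$ is parallel to $L_n\ell_n$. So the possible next rows correspond to the real lines spanned by $\ell_0$.

Suppose that $\ell_0\parallel\nu_0$. Then $\ell_n\parallel\nu_n$ and $\nu_n\to e_1$, so $\eta_+=1$. Moreover $\nu_n^{(2)}=z_0\nu_{n+1}^{(2)}+O(|u_n|)$, so $\nu_n^{(2)}$ is square summable at $+\infty$.

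Otherwise, consider the bounded sequence $y_n=L_{n-1}\cdots L_0\ell_0$. The determinant $\det(\nu_n,y_n)$ is a nonzero constant, so $y_n^{(2)}$ has a nonzero limit. Also $y_{n+1}^{(1)}=z_0y_n^{(1)}+O(|u_n|)$, so $y_n^{(1)}$ is square summable. Hence $\eta_+=-1$.

The same argument applies at $-\infty$. We conclude that

$$\eta_+=1\iff\ell_0\parallel\nu_0,\qquad\eta_-=-1\iff\ell_0\parallel\mu_0,\tag{7.3}$$

and that $e^{i\beta_n}-\eta_\pm$ is square summable at the corresponding end. Since $\tilde u_n=\beta_{n+1}-\beta_n-u_n$, the new row has finite energy. The same recursions show that condition (1.2) is preserved.

Now let $\lambda$ be arbitrary. In the gauge of Section 2, the second Lax matrix of [2, 4] is $K_n=\mathbf 1-\gamma\lambda S(\beta_n)$, and (7.1) is equivalent to $\tilde L_nK_n=K_{n+1}L_n$. Since $K_n\to\mathbf 1-\eta_\pm\gamma\lambda\sigma_3$, the argument that gave (4.3) yields

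$$K_0\nu_0=(1-\eta_+\gamma\lambda)\tilde\nu_0,\qquad K_0\mu_0=(1+\eta_-\gamma\lambda)\tilde\mu_0 .$$

We have $\det K_0=1-\gamma^2\lambda^2$, and $K_0^\dagger K_0=(1-\gamma^2\lambda^2)\mathbf 1$ for imaginary $\lambda$. This gives (7.2).

Finally, the two lines in (7.3) coincide exactly when $d>0$. If $d=0$, there is one step of type $(1,1)$ and one of type $(-1,-1)$. If $d>0$, there is one step of type $(-1,1)$. In both cases all remaining lines give type $(1,-1)$. By (7.2), a step changes $d$ by $(\eta_--\eta_+)/2$. Assertions (a)–(c) follow by induction. ∎

Two steps of type $(1,-1)$, starting from $\theta\equiv0$, produce a row that satisfies (1.2), tends to $0$ modulo $4\pi$ at both ends, and has $a=\zeta^2$. By Theorem 4(a), no following row has the same limits. So, in contrast with Theorem 3(a), the doubly discrete Cauchy problem needs the condition $a(i\gamma)\ne0$ even for summable data with equal limits.
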